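\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tors}{\operatorname{Tors}}

\title{\Large \bf Homologically Trivial Group Actions on 4-Manifolds with Arbitrary Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\large Introduction}
This paper determines the finite groups that can act homologically trivially on a closed oriented $4$-manifold with second Betti number at least $3$. Nothing is assumed about the fundamental group, the first homology, or the local structure of the action.

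Throughout, $X$ is a closed, connected, oriented topological $4$-manifold, with Euler characteristic $\chi(X)$ and signature $\sigma(X)$. Actions are effective and by homeomorphisms. An action is \emph{homologically trivial} if each group element induces the identity on $H_*(X;\Z)$. It is \emph{pseudofree} if only finitely many points have nontrivial isotropy, and \emph{semifree} if every such point is fixed by the whole group. The \emph{rank} of a finite abelian group is its minimal number of generators.

\begin{mainthm}
Let a finite group $G$ act homologically trivially on $X$, and suppose that $b_2(X)\ge 3$. Then $G$ is abelian of rank at most $4$. If $\chi(X)\ne0$ or $\sigma(X)\ne0$, then $G$ is abelian of rank at most $2$.
\end{mainthm}

All three numbers are best possible. Every finite abelian group of rank at most $4$ acts on $T^4$ by translations, and every one of rank at most $2$ acts on each toric surface through the torus. When $b_2=2$, the manifold $S^2\times S^2$ carries homologically trivial actions of $A_5$ and of $(C_2)^4$.

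The subject goes back to A.~Edmonds \cite{Edmonds98}, who treated locally linear pseudofree actions on simply connected manifolds with $b_2\ge3$. He proved that the group is cyclic and acts semifreely, and conjectured that without pseudofreeness it is abelian of rank at most $2$. M.~McCooey \cite{McCooey02} proved the conjecture, for all $X$ with $H_1(X;\Z)=0$, and S.~Ye \cite{Ye18} removed local linearity under the same hypothesis on $H_1$. Much less has been known when $H_1\neq0$. The preprint \cite{McCooey07} considers torsion-free $H_1$, but rests on a collapse theorem to which I.~Hambleton and S.~Pamuk \cite{HP22} gave a counterexample. Hambleton and Pamuk bounded the rank for locally linear pseudofree actions with $\chi\ne0$. They conjectured the locally linear case of the following statement, which we also prove. It has no hypothesis on $b_2$.

\begin{thm}\label{HP}
If $\chi(X)\ne0$ and $p$ is an odd prime, then $(C_p)^3$ does not act homologically trivially on $X$.
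\end{thm}

Edmonds' theorem itself takes the following form. When $b_1(X)=0$, the hypothesis $\chi(X)\geq 5$ is the same as his hypothesis $b_2(X)\ge3$.

\begin{thm}\label{pseudofree}
If a nontrivial finite group $G$ acts pseudofreely and homologically trivially on $X$, and $\chi(X)\ge5$, then $G$ is cyclic and acts semifreely with exactly $\chi(X)$ fixed points.
\end{thm}

Section \ref{remarks} compares this with the thesis of S.~Mishra \cite{Mishra24} and records a case that we leave open.

The argument runs as follows. As in \cite{McCooey02} and \cite{Ye18}, commutativity is proved by excluding the minimal nonabelian groups. For general $X$, however, the Borel spectral sequence does not collapse and the fixed surfaces may have positive genus, so we do not try to describe the singular set. Instead we choose a subgroup $C$ of prime order $p$ in the commutator subgroup and compute the intersection form mod $p$ on the fixed point set of $C$. There the product of any two nilpotent classes vanishes, and this forces $b_2\le2$ (Theorems \ref{typeI} and \ref{typeII}). The rank bounds come from showing that a small power of each line bundle on $X$ descends to the orbit space (Proposition \ref{rank}). The group $(C_2)^3$ needs a further argument, given in Theorem \ref{two}.

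\section{\large The Borel Fibering and Smith Theory}
From now on all actions on $X$ are homologically trivial. Cohomology has integer coefficients unless others are indicated. We put $A=H^1(X)$, a free abelian group, and write $L\cdot M$ for the intersection number of $L,M\in H^2(X)$. By Poincar\'e duality the group acts trivially on $H^*(X)$, and if $b_2(X)>0$ there are classes with $L\cdot M=1$.

Equivariant cohomology $H^*_G(X)=H^*(E_G\times_GX)$ is computed by the spectral sequence with $E_2^{i,j}=H^i(G;H^j(X))$; see \cite{Borel60} or \cite{Bredon72}. Projection to the top row gives integration over the fiber,
$$\textstyle\int\colon H^n_G(X)\to H^{n-4}(G),$$
which is $H^*(G)$-linear and commutes with restriction to subgroups.

We say that a class on $X$ \emph{extends to $G$} if it is the restriction of an equivariant class. For finite $G$ we have
$$H^1(G;A)=0,\qquad H^2(G;A)=\Hom(G,A\otimes\Q/\Z).$$
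So the obstructions to extending $L\in H^2(X)$ are $d_2L\in H^2(G;A)$ and then $d_3L\in H^3(G)$, and two extensions differ by an element of $H^2(G)$. The equivariant exponential sequence identifies $H^2_G(X)$ with the group of $G$-equivariant complex line bundles on $X$.

We use the following facts from Smith theory, none of which needs local linearity. They are found in \cite{Borel60} and \cite{Bredon97}; see also \cite[Section 2]{Ye18}. If $C$ has prime order $p$, then $X^C$ is a finite disjoint union of points and closed surfaces, and the surfaces are orientable if $p$ is odd. Restriction $H^n_C(X)\to H^n_C(X^C)$ is an isomorphism for $n>4$. If an elementary abelian $p$-group $V$ fixes a point $x$, and $n(K)$ is the dimension of $X^K$ at $x$, then Borel's formula reads
$$4-n(V)=\sum_{[V:K]=p}\bigl(n(K)-n(V)\bigr).$$
It has two immediate consequences. First, $C_p\times C_p$ has no pseudofree action with a fixed point. Second, for odd $p$, the group $C_p\times C_p$ fixes no surface, and hence $(C_p)^3$ fixes no point.

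The next lemma is a polarized form of an argument of Edmonds \cite[Proposition 6.1]{Edmonds98}.

\begin{lem}\label{cubic}
Suppose that $b_2(X)\ge3$. Let $d$ be a function from $H^2(X;\Z_{(p)})$ to a $\Z_{(p)}$-module such that
$$(L\cdot M)\,d(N)+(M\cdot N)\,d(L)+(N\cdot L)\,d(M)=0$$
for all $L,M,N$. Then $d=0$.
\end{lem}

\begin{proof}
The intersection form on $(H^2(X)/\Tors)\otimes\F_p$ is nondegenerate. Its isotropic subspaces have dimension at most $b_2/2$, which is less than $b_2-1$. The classes orthogonal to a given $N$ map onto a subspace of codimension at most $1$. So two of them, $L$ and $M$, have $L\cdot M$ a unit, and then $d(N)=0$.
\end{proof}

\section{\large The Fixed Point Set of a Group of Prime Order}
Let $C=\langle c\rangle$ have prime order $p$, let $F=X^C$, and let $t$ generate $H^2(C)$. In degrees above $4$ we have $H^n_C(X)=H^n(F\times B_C)$, and multiplication by $t$ is an isomorphism. Let $R$ and $R'$ be the resulting common values in even and in odd degrees. Multiplying by a power of $t$, we regard any equivariant class of even degree as having an image in $R$. This is a ring homomorphism that sends $t$ to $1$. By the K\"unneth formula,
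$$\dim R'=\dim H^1(F;\F_p),\qquad R=\prod_Z R_Z .$$
Here $Z$ runs over the components of $F$, with $R_Z=\F_p$ for a point and $R_Z=\F_p[\varepsilon]/(\varepsilon^2)$ for a surface. For odd $p$ we have $R'=H^1(F;\F_p)$ naturally.

The constant term $w_Z(v)\in\F_p$ of the $Z$-component of $v\in R$ will be called the \emph{weight} of $v$ at $Z$. For an equivariant line bundle it records the character of $C$ on the fibers over $Z$. The elements with all weights zero form an ideal $\mathcal N$, and
$$\mathcal N^2=0.$$
Integration gives a functional $\int\colon R\to\F_p$ with $\int1=0$. If $\hat L,\hat M\in H^2_C(X)$ extend $L$ and $M$, then $\int \hat L\hat M\equiv L\cdot M\pmod p$. A homologically trivial homeomorphism commuting with $C$ acts on $R$ and $R'$ and preserves $\int$.

\begin{lem}\label{euler}
We have $\chi(F)=\chi(X)$. If $\chi(X)\ne0$ or $\sigma(X)\ne0$, then $F\neq\emptyset$.
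\end{lem}

\begin{proof}
For a finitely generated trivial module $B$, the rank of $B$ is $\dim H^2(C;B)-\dim H^1(C;B)$. The spectral sequences of $X$ and $F$ therefore show that $\dim R-\dim R'$ equals both $\chi(X)$ and $\chi(F)$. If $F=\emptyset$, then $X/C$ is a manifold with the same rational cohomology ring as $X$, so $\sigma(X/C)=\sigma(X)$. The signature is multiplicative in finite coverings of topological manifolds \cite{Schafer70}, so $\sigma(X)=0$.
\end{proof}

Assume for the rest of the section that $F\ne\emptyset$. Then no differential hits the bottom row of the spectral sequence. For $x\in F$, the generator of $H^4_C(X,X-x)=\Z$ gives a class $[x]\in H^4_C(X)$ with $\int[x]=1$, so no differential leaves the top row. The image of $[x]$ in $R$ lies in the factor $R_Z$ with $x\in Z$.

Since $H^{\rm odd}(C;A)=0$, row $1$ contributes nothing to $R$, and the spectral sequence gives a filtration
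$$R_0\subset R_2\subset R_3\subset R .$$
Here $R_0=\F_p\cdot1$ and $R_3=\ker\int$. The subspace $R_2$ is the image of $H^2_C(X)$, because $d_2$ is the only obstruction to extending a class of degree $2$ to $C$.

\begin{lem}\label{filtration}
Let $g$ be a homologically trivial homeomorphism commuting with $C$.
\begin{enumerate}
\item $g$ acts trivially on the successive quotients of the filtration. If $g$ preserves some component of $F$, it acts trivially on $R_2$.
\item If $H^1(F;\F_p)=0$, then $R_2=R_3$, and $g-1$ has rank at most $2$ on $R$.
\end{enumerate}
\end{lem}

\begin{proof}
The action on $E_2$ is trivial, which gives the first assertion. If $g$ preserves $Z$ and $v\in R_2$, then $(g-1)v$ is a constant with weight zero at $Z$, so it vanishes.

Now suppose that $R'=0$, and let $i$ be large and odd. The group $E_2^{i,2}$ must die. No differential leaves it, since $E_2^{i+2,1}=0$ and the bottom row is never hit. It is not hit from the top row. Hence $d_2\colon E_2^{i-2,3}\to E_2^{i,2}$ is onto. These two groups are the subgroups of $H^3(X)$ and $H^2(X)$ annihilated by $p$, and they have the same order by duality. So $d_2$ is injective and row $3$ contributes nothing to $R$. Thus $R_2=R_3$ has codimension $1$ in $R$, while $(g-1)R_2\subset R_0$.
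\end{proof}

\begin{lem}\label{half}
Let $I$ be the image of $H^1(X;\F_p)$ in $H^1(F;\F_p)$.
\begin{enumerate}
\item If $p$ is odd and $g$ is as in Lemma \ref{filtration}, then $(g-1)^2=0$ on $H^1(F;\F_p)$.
\item If $p=2$, then $\dim H^1(F;\F_2)\le2\dim I$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $J\subset R'$ be the part of the filtration coming from rows $1$ and $2$. Then $R'/J$ embeds in $H^3(X)\otimes\F_p=H^3(X;\F_p)$. Let $\beta$ be the integral Bockstein, and choose $s\in H^1(C;\F_p)$ with $\beta s=t$. As $F\ne\emptyset$, every class in $H^1(X;\F_p)$ extends to some $\varphi\in H^1_C(X;\F_p)$.

The class $\beta(s\varphi)\in H^3_C(X)$ restricts to zero on $X$. Its leading term in $E_2^{1,2}=\Hom(C,H^2(X))$ is a generator of $H^1(C;\F_p)$ times $\beta(\varphi|_X)$. (Restrict to the mapping torus of $c$, and use that the Wang homomorphism commutes with $\beta$ up to sign.) These terms exhaust $E_2^{1,2}$. If $\varphi$ is the reduction of an integral class $a$, then $\beta(s\varphi)=ta$, and such classes exhaust $E_2^{2,1}$. Hence the classes $\beta(s\varphi)$ span $J$.

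On $F\times B_C$ write $\varphi=\varphi_1+fs$, with $\varphi_1\in I$ and $f\in H^0(F;\F_p)$. Since $s^2$ is the reduction of an integral class, $\beta(s\varphi)=\beta(s\varphi_1)$ there. So $J$ is naturally a quotient of $I$. In particular $g$ acts trivially on $J$ as well as on $R'/J$, which proves (1).

Let $p=2$. For $y\in R'$ consider $\int y\varphi\in\F_2$, computed mod $2$. If $\varphi_1=0$, then $y\varphi=(fy)s$, and $fy$ again lies in $R'$. Its integral lies in $H^{\rm odd}(C;\Z)=0$, so $\int y\varphi=0$. We thus have a pairing of $R'$ with $I$. If $y\notin J$, its leading term in $H^3(X;\F_2)$ is nonzero, and Poincar\'e duality provides $\varphi$ with $\int y\varphi\ne0$. Therefore $\dim R'\le\dim J+\dim I\le2\dim I$.
\end{proof}

\begin{lem}\label{thom}
Let $C$ be central in a finite group $G$ acting on $X$, and let $Z$ be the union of a $G$-orbit of components of $F$. There is a class in $H^4_G(X)$ whose weight is a nonzero constant on $Z$ and is zero on $F-Z$.
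\end{lem}

\begin{proof}
Suppose first that $Z$ is a surface. Its orientation double covering, with the natural $G$-action, is induced by an equivariant map from $Z$ to the projective space of a real representation. Such a map extends over an invariant open neighborhood $W$ with $W\cap F=Z$. So the orientation system of $Z$ extends to a $G$-equivariant local system $\mathcal O$ on $W$, with $\mathcal O\otimes\mathcal O=\Z$.

By duality $H^j(W,W-Z;\mathcal O)\cong H_{4-j}(Z;\mathcal O)$. This vanishes for $j<2$, and the twisted fundamental class of $Z$ is $G$-invariant. It therefore extends to a class $\tau\in H^2_G(W,W-Z;\mathcal O)$. Let $u\in H^4_G(X)$ be the image of
$$\tau^2\in H^4_G(W,W-Z)=H^4_G(X,X-Z).$$
Its weights vanish on $F-Z$, and they are constant on $Z$ by invariance.

Let $D\subset Z$ be an open disk, and put $W'=W-(Z-D)$. By duality again, $H^*(W',W'-D;\mathcal O)$ is infinite cyclic on $\tau$. Hence $H^*_C(W',W'-D;\mathcal O)$ is the free $H^*(C)$-module on $\tau$. Since $C$ acts freely on $W'-D$, restriction to $H^*_C(D;\mathcal O)=H^*(C)$ is an isomorphism in high degrees. So $\tau$ restricts to a generator of $H^2(C)$, and the weight of $u$ on $Z$ is nonzero.

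If $Z$ is finite, the same argument applies to the fundamental class in $H^4_G(X,X-Z)$, without squaring.
\end{proof}

\section{\large Minimal Nonabelian Groups}
By the theorem of Miller and Moreno \cite{MM03} (see also \cite[Section 4]{McCooey02}), a finite nonabelian group $G$ whose proper subgroups are all abelian is of one of two types.
\begin{enumerate}
\item[I.] $G$ is a $p$-group on two generators, and $[G,G]$ is central of order $p$.
\item[II.] $Q=[G,G]$ is an elementary abelian $p$-group, $G/Q$ is cyclic of order prime to $p$, and $Q=[G,Q]$.
\end{enumerate}
In this section $G$ is such a group acting on $X$, where $b_2(X)>0$, and $C$ is a subgroup of $[G,G]$ of order $p$. Coefficients are $\Z_{(p)}$ throughout the section, which does not change $R$. Let $U\subset R$ be the image of $H^4_G(X)$, and let $U_0$ be the image of the classes $u\in H^4_G(X)$ with $\int u=0$.

\begin{lem}\label{commutator}
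Every class in $H^2(X)$ extends to $C$, the set $F=X^C$ is nonempty, and $U_0\subset R_2$.
\end{lem}

\begin{proof}
The obstruction $d_2L$ for $G$ is a homomorphism from $G$ to an abelian group, so it vanishes on $C$. Since $H^3(C)=0$, the class $L$ extends to $C$. If $L\cdot M=1$, then $\int\hat L\hat M\ne0$, so $R\ne0$ and $F\neq\emptyset$.

A class $u\in H^4_G(X)$ with $\int u=0$ restricts to zero on $X$. Its leading term lies in $E_2^{1,3}=\Hom(G,H^3(X))$, and this too vanishes on $C$. So the image of $u$ in $R$ lies in $R_2$.
\end{proof}

\begin{prop}\label{key}
Suppose that
\begin{enumerate}
\item[(i)] $\int uv=0$ for all $u\in U_0$ and $v\in R_2$, and
\item[(ii)] each class in $H^2(X)$ has an extension to $C$ with image in $U+\mathcal N$.
\end{enumerate}
Then $b_2(X)\le2$.
\end{prop}

\begin{proof}
The image of $\int\colon H^4_G(X)\to\Z_{(p)}$ is a cyclic module, so $\dim U/U_0\le1$. By (ii), the classes having an extension with image in $U_0+\mathcal N$ form a subgroup of index at most $p$ in $H^2(X)$. Let $L$ and $M$ belong to it, and choose extensions $\hat L,\hat M$ and elements $u,v\in U_0$ with $\hat L-u$ and $\hat M-v$ in $\mathcal N$. Since $\mathcal N^2=0$ and $U_0\subset R_2$, hypothesis (i) gives
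$$0=\textstyle\int(\hat L-u)(\hat M-v)=\int\hat L\hat M\equiv L\cdot M\pmod p.$$
So the intersection form mod $p$ has an isotropic subspace of codimension at most $1$, and $b_2(X)\le2$.
\end{proof}

\begin{thm}\label{typeI}
If a group of type {\rm I} acts homologically trivially on $X$, then $b_2(X)\le2$.
\end{thm}

\begin{proof}
Suppose that $b_2(X)\ge3$. We first show that $G$ acts trivially on $H^2_C(X)$. For $g\in G$ we have $g^*\hat L=\hat L+d(L)t$, where $d(L)\in\F_p$ depends only on $L$. The invariance of $\int\hat L\hat M\hat N$ under $g$ is exactly the identity of Lemma \ref{cubic}. Hence $d=0$.

The weights of any $\hat L$ are therefore constant on $G$-orbits. By Lemma \ref{thom} they are the weights of an element of $U$, which verifies (ii).

When $b_1(X)>0$ the class $\hat L$ need not extend to $G$, so for (i) we pass to an infinite group. Choose a surjection $\Z^2\to G/C$, and let $\Gamma=G\times_{G/C}\Z^2$ act on $X$ through $G$. There is an exact sequence
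$$1\to C\to\Gamma\to\Z^2\to1 .$$
As $\Gamma$ maps onto $G$, we have $[\Gamma,\Gamma]=C$. Thus $H_1(\Gamma;\Z)=\Z^2$, and $H^2(\Gamma)$ is torsion-free.

In the spectral sequence $H^i(\Z^2;H^j_C(X))\Rightarrow H^{i+j}_\Gamma(X)$, the only obstruction to extending the invariant class $\hat L$ lies in $H^2(\Z^2;H^1_C(X))\cong H^1(X)$, which is torsion-free. By the transfer, $|G/C|\hat L$ extends to $G$ and hence to $\Gamma$. So the obstruction vanishes, and $\hat L$ extends to some $\tilde L\in H^2_\Gamma(X)$.

Now let $u\in H^4_G(X)$ have $\int u=0$. Since $H^4_G(X;\Q)=H^4(X;\Q)$, the class $u$ is torsion. Pulling it back to $\Gamma$, we find that $\int u\tilde L\in H^2(\Gamma)$ is torsion, and hence zero. Restriction to $C$ gives (i), and Proposition \ref{key} yields a contradiction.
\end{proof}

\begin{thm}\label{typeII}
If a group of type {\rm II} acts homologically trivially on $X$, then $b_2(X)\le2$.
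\end{thm}

\begin{proof}
Suppose that $b_2(X)\ge3$. Since $G/[G,G]$ has order prime to $p$, we have $H^1(G;B)=0$ for every trivial $\Z_{(p)}$-module $B$, and $H^2(G)=H^2(G;H^1(X))=0$. So $d_2$ vanishes on $H^2(X)$. Applying the derivation $d_3$ to the relation $LMN=0$ gives the identity of Lemma \ref{cubic} in $E_3^{3,4}\subset H^3(G)$. Therefore every $L\in H^2(X)$ extends to a class $\tilde L\in H^2_G(X)$. These classes and $1$ span $R_2$.

\medskip\noindent\textbf{Case 1.} \emph{$p=2$.} For $u\in H^4_G(X)$ we have $\int u\tilde L\in H^2(G)=0$, which gives (i). The classes $\tilde L$ and $\tilde L^2$ have the same weights, which gives (ii). Proposition \ref{key} yields a contradiction.

\medskip\noindent\textbf{Case 2.} \emph{$p$ is odd.} We claim that $H^2(G;B)\to H^2(C;B)=B/pB$ is zero for every trivial module $B$. Given a central extension of $G$ by $B$, lift each element of $Q$ and take its $p$th power. Because $p$ is odd, this defines a homomorphism $Q\to B/pB$. It is invariant under conjugation, so it vanishes on $[G,Q]=Q$. This proves the claim.

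Since $E_2^{1,3}=0$, a class $u\in H^4_G(X)$ with $\int u=0$ has its leading term in $E^{2,2}$. That term restricts to zero on $C$, so $U_0\subset R_0$. Choose $u_0\in H^4_G(X)$ with $\int u_0=1$, for instance a product of two classes of degree $2$. Then in $R$
$$\tilde L\tilde M\equiv(L\cdot M)\,u_0\pmod{R_0}.$$
Let $\ell\colon R\to\F_p$ be either a difference of weights $w_Z-w_{Z'}$ or the coefficient of $\varepsilon$ in a factor $R_Z$. In both cases $\ell(1)=0$, so $\ell(\tilde L\tilde M)=(L\cdot M)\ell(u_0)$. The left side is a bilinear form of rank at most $2$, while the intersection form has rank at least $3$. Hence $\ell(u_0)=0$. The common kernel of all these functionals is $R_0$. So $u_0\in R_0$ and $\int u_0=0$, a contradiction.
\end{proof}

\section{\large Elementary Abelian $p$-Groups}
We return to integer coefficients, and let $E$ be an elementary abelian $p$-group acting on $X$. A class \emph{descends} if it is pulled back from $X/E$. An equivariant line bundle descends when each isotropy group acts trivially on the corresponding fiber.

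\begin{lem}\label{descend}
If $L,M\in H^2(X)$ both descend, then $|E|$ divides $L\cdot M$.
\end{lem}

\begin{proof}
The singular set $S$ and its quotient $S/E$ have dimension at most $2$. So $H^4_c((X-S)/E)$ maps onto $H^4(X/E)$. Since $X-S\to(X-S)/E$ is an $|E|$-sheeted covering of oriented manifolds, every class in $H^4(X/E)$ pulls back to a multiple of $|E|$ in $H^4(X)=\Z$.
\end{proof}

The next construction is a topological version of Mumford's theta group and its commutator pairing \cite{Mumford66}.

\begin{lem}\label{theta}
Suppose that $E$ is generated by elements that have fixed points. To each $M\in H^2(X)$ there is associated an alternating pairing $\delta_M$ on $E$, with values in the $p$th roots of unity, such that $\delta_{L+M}=\delta_L\delta_M$ and the following hold.
\begin{enumerate}
\item $pM$ extends to $E$.
\item If $p$ is odd or $\delta_M$ is trivial, then $pM$ descends.
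\item For $c\in E$ there is a continuous $f\colon X^c\to S^1$ with $f(gx)=\delta_M(c,g)f(x)$ for all $g\in E$. If $M$ is given an extension to $\langle c\rangle$, we may take $f(x)$ to be the scalar by which $c$ acts on the fiber at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Map(X,S^1)/S^1$ is an extension of $A$ by the real vector space $\Map(X,\mathbf R)/\mathbf R$, in which $E$ has no cohomology in positive degrees. So each class in $A$ is represented by a map $u\colon X\to S^1$ such that $g^*u/u$ is constant for every $g\in E$. The constant is $1$ if $g$ has a fixed point, so $u$ is invariant. Choose such maps for a basis of $A$, and let $D\cong S^1\times A$ be the group that they generate together with the constants. Then $\Map(X,S^1)/D$ is a real vector space.

Regard $M$ as a Hermitian line bundle, and let $\mathcal G$ be the group of its unitary automorphisms covering elements of $E$. It maps onto $E$, and $D$ is central in it. The extension $\mathcal G/D\to E$ has a vector space as kernel, so it splits, uniquely up to conjugation by that kernel. A splitting gives a subgroup $\hat E\subset\mathcal G$ that is a central extension of $E$ by $D$. For lifts $\hat g,\hat h\in\hat E$ put $\delta_M(g,h)=[\hat g,\hat h]$. This pairing is bimultiplicative, so its values have order dividing $p$ and lie in $S^1\subset D$. It does not depend on the splitting. Tensoring lifts shows that $\delta_{L+M}=\delta_L\delta_M$.

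Write $\hat g^p=u_g\in D$, and let $\tilde g=u_g^{-1}\hat g^{\otimes p}$, an automorphism of $M^{\otimes p}$. It is independent of the lift $\hat g$, and it acts trivially on the fiber over each fixed point of $g$. The $\tilde g$ commute and satisfy $\tilde g^p=1$, so using them on a basis of $E$ proves (1). Moreover
$$(\hat g\hat h)^p=u_gu_h\,\delta_M(h,g)^{p(p-1)/2}.$$
Under either hypothesis of (2), the map $g\mapsto\tilde g$ is therefore a homomorphism, and (2) follows.

For (3), let $f(x)$ be the scalar by which $\hat c$ acts on the fiber at $x$. Uniqueness of the splitting over $\langle c\rangle$ shows that any lift of $c$ of order $p$ is conjugate under $\Map(X,S^1)$ to an element of $D\hat c$. Such a conjugation does not change the scalars, and elements of $D$ are $E$-invariant functions.
\end{proof}

\begin{prop}\label{rank}
If $b_2(X)>0$, then $E$ has rank at most $4$. If moreover $p$ is odd and every element of $E$ has a fixed point, then $E$ has rank at most $2$.
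\end{prop}

\begin{proof}
Choose $L$ and $M$ with $L\cdot M=1$. In the second situation $pL$ and $pM$ descend, by Lemma \ref{theta}, so $|E|$ divides $p^2$ by Lemma \ref{descend}.

In general, let $E_1$ be the subgroup generated by the elements that have fixed points. By Lemma \ref{theta}, $pM$ has an extension $N$ to $E_1$. The class $p^2M$ extends to $E$, because $H^2(E;A)$ and $H^3(E)$ are annihilated by $p$. On $E_1$ this extension differs from $pN$ by a character. Characters of $E_1$ extend to $E$, so we may assume that it agrees with $pN$. Every isotropy group lies in $E_1$, and so acts on the fiber by the $p$th power of a character, that is, trivially. Thus $p^2M$ descends, as does $p^2L$, and $|E|$ divides $p^4$.
\end{proof}

\begin{thm}\label{two}
If $E=(C_2)^3$ acts homologically trivially on $X$ and every element has a fixed point, then $b_2(X)\le2$.
\end{thm}

\begin{proof}
Suppose that $b_2(X)\ge3$. Write $\delta_M$ additively, with values in $\F_2$. Let $H=(H^2(X)/\Tors)\otimes\F_2$, and let $K\subset H^2(X)$ be the kernel of $M\mapsto\delta_M$. For $L,M\in K$, Lemmas \ref{theta} and \ref{descend} show that $8$ divides $4\,L\cdot M$. So \emph{the image of $K$ in $H$ is isotropic}. Its codimension is then at least $2$, and the forms $\delta_M$ make up a space of dimension at least $2$.

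Call an involution $c\in E$ \emph{good} if the map
$$\delta^c\colon H^2(X)\to\Hom(E/\langle c\rangle,\F_2),\qquad M\mapsto\delta_M(c,\,\cdot\,),$$
is onto. A nonzero alternating form on $E$ has a radical of order $2$ and is determined by it. Take two distinct nonzero forms $\delta_L$ and $\delta_M$. Their radicals span a subgroup of order $4$, which also contains the radical of $\delta_{L+M}$. The four elements outside this subgroup are good. Hence the good elements generate $E$.

Fix a good $c$. Put $C=\langle c\rangle$ and $F=X^C$, and let $V$ be a complement to $C$ in $E$.

\medskip\noindent\textbf{Step 1.} \emph{$F$ is a single free $V$-orbit, of four points.} For each $g\ne1$ in $V$, Lemma \ref{theta}(3) gives $f\colon F\to S^1$ with $f(gx)=-f(x)$. So $V$ acts freely on $F$. Also $g$ preserves no simply connected component. For on such a component we could write $f=e^{2\pi i\theta}$, and then $\theta(gx)-\theta(x)$ would be a nonzero constant, contradicting $g^2=1$.

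The group $H^2(V;\F_2)$ is detected on the subgroups of order $2$, each of which has a fixed point in $X$. So every class in $H^1(X;\F_2)$ extends to $V$, and the space $I$ of Lemma \ref{half} is pulled back from $F/V$.

Let $Y$ be a surface component of $F/V$, let $\tilde Y$ be its preimage in $F$, and let the monodromy of $\tilde Y\to Y$ have order $2^\rho$. Then $\chi(Y)\le2-\rho$. The space $H^1(\tilde Y;\F_2)$ has dimension $2^{3-\rho}-4\chi(Y)$, and the image of $H^1(Y;\F_2)$ in it has dimension $2-\chi(Y)-\rho$. Twice the second number minus the first is $2\chi(Y)-4$ if $\rho=0$, and $2\chi(Y)-2$ if $\rho=1$ or $2$. This is never positive, and it is zero only if $\tilde Y$ consists of spheres. By Lemma \ref{half}(2) the sum over all $Y$ is nonnegative.

So $F$ consists of points and spheres, which $V$ permutes freely. Thus $R$ is a free $\F_2[V]$-module, on which $g-1$ has rank $\frac12\dim R$. Lemma \ref{filtration}(2) gives $\dim R=4$, as claimed. By Lemma \ref{euler}, $\chi(X)=4$, that is, $b_2=2b_1+2$.

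\medskip\noindent\textbf{Step 2.} \emph{The intersection form.} Now $R$ is the ring of $\F_2$-valued functions on $F$, which is an affine plane over $\F_2$. The functional $\int$ is nonzero and $V$-invariant, so it is summation over $F$. Its kernel $R_2$ is the space of affine functions.

Let $\Lambda\subset H^2(X)$ be the subgroup of classes that extend to $C$. It is the kernel of $d_2\colon H^2(X)\to A/2A$, so it has index at most $2^{b_1}$. It contains the torsion, since torsion classes are Bocksteins of classes in $H^1(X;\Q/\Z)$, and those extend because $F\neq\emptyset$.

By Lemma \ref{theta}(3), the affine function given by an extension of $M\in\Lambda$ has linear part $\delta^c(M)$. So $\delta^c$ maps $\Lambda$ onto $\Hom(V,\F_2)$. Summing the product of two affine functions over $F$ gives
\begin{equation}\label{det}
L\cdot M\equiv\delta^c(L)\wedge\delta^c(M)\pmod2\qquad(L,M\in\Lambda),
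\end{equation}
where $\wedge$ is the nonzero alternating form on $\Hom(V,\F_2)$. In particular $\delta^c$ vanishes on torsion, and so is defined on $H$.

The image $\bar\Lambda$ of $\Lambda$ in $H$ has dimension at least $b_1+2$, and $\dim\bar\Lambda^\perp\le b_1$. By (\ref{det}), the radical of $\bar\Lambda$ is $\bar\Lambda\cap\ker\delta^c$, which has dimension at least $b_1$. So this radical is all of $\bar\Lambda^\perp$.

For $g\in E$ define $z(c\wedge g)\in H$ by $z(c\wedge g)\cdot M=\delta_M(c,g)$. This functional vanishes on $\bar\Lambda^\perp$, so $z(c\wedge g)\in\bar\Lambda$. If $g\notin C$, then (\ref{det}) shows that $\delta^c(z(c\wedge g))$ is the nonzero functional on $E/C$ that vanishes at $g$. Hence, whenever $c,g,h$ is a basis of $E$,
\begin{equation}\label{hyp}
z(c\wedge g)\cdot z(c\wedge g)=0,\qquad z(c\wedge g)\cdot z(c\wedge h)=1 .
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.} Since the good elements generate $E$, the form $\delta_M$ vanishes for every torsion class $M$. So the formula above defines a linear map $z\colon\bigwedge^2E\to H$, and the image of $K$ is the orthogonal complement of the image of $z$.

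Suppose that $z$ is injective. Then every involution is good. Any two distinct nonzero elements $\xi,\eta$ of $\bigwedge^2E$ can be written as $c\wedge g$ and $c\wedge h$ for some basis $c,g,h$, so $z(\xi)\cdot z(\eta)=1$ by (\ref{hyp}). But for a basis $\xi,\eta,\zeta$ this gives $z(\xi)\cdot z(\eta+\zeta)=0$, a contradiction.

Therefore the image of $z$ is the plane $z(c\wedge E)$, which is nondegenerate by (\ref{hyp}). Its orthogonal complement is both nondegenerate and isotropic, hence zero. So $b_2(X)=2$, contrary to assumption.
\end{proof}

\section{\large The Main Theorem}

\begin{proof}[Proof of the Main Theorem]
A nonabelian finite group contains a minimal nonabelian subgroup, so $G$ is abelian by Theorems \ref{typeI} and \ref{typeII}. Its rank is the largest rank of an elementary abelian subgroup, and this is at most $4$ by Proposition \ref{rank}. If $\chi(X)\ne0$ or $\sigma(X)\ne0$, then every element of prime order has a fixed point, by Lemma \ref{euler}. Proposition \ref{rank} and Theorem \ref{two} then exclude $(C_p)^3$ for every prime $p$.
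\end{proof}

\begin{cor}
A compact Lie group acting homologically trivially on $X$, where $b_2(X)\ge3$, is isomorphic to a closed subgroup of $T^4$. If $\chi(X)\ne0$ or $\sigma(X)\ne0$, it is isomorphic to a closed subgroup of $T^2$.
\end{cor}

\begin{proof}
All its finite subgroups are abelian, so it contains neither $SU(2)$ nor $SO(3)$, and its identity component is a torus. Such a group has an increasing sequence of finite subgroups with dense union. Hence it is abelian, and the rank bounds for its finite subgroups give the embedding.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HP}]
Suppose that $E=(C_p)^3$ acts. By Lemma \ref{euler} and Proposition \ref{rank} we have $b_2(X)=0$, so $\chi(X)$ is even. Let $C\subset E$ have order $p$, and let $F=X^C$.

We claim that each $g\in E$ preserves every component of $F$. Note that $(g-1)^2\neq0$ on a nonzero free $\F_p[\langle g\rangle]$-module when $g\ne1$, since $p\ge3$. If $g$ preserved no component, then $R$ and $H^1(F;\F_p)$ would be free modules. Lemma \ref{half}(1) would give $H^1(F;\F_p)=0$, and Lemma \ref{filtration}(2) would give $p=\dim R=3$. Then $\chi(X)=3$, which is odd.

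So $g$ preserves some component $Z$. Having odd order, it acts trivially on $R_Z$, and thus fixes a class $[x]$ with $\int[x]=1$. By Lemma \ref{filtration}(1), $(g-1)R=(g-1)R_3\subset R_2$ and $(g-1)R_2=0$. Hence $R$ contains no nonzero free submodule, and the claim follows.

Now choose a component $Z$ with $\chi(Z)\ne0$. By the consequences of Borel's formula noted in Section 2, $Z$ is an orientable surface on which $E/C=C_p\times C_p$ acts effectively. This group does not act effectively on $S^2$, so $Z$ has genus at least $2$. Every irreducible complex representation of $E/C$ has a nontrivial kernel. So some $g\ne1$ in $E/C$ fixes a nonzero vector in $H^1(Z;\Q)$, and the surface $Y=Z/\langle g\rangle$ has genus $\gamma\ge1$.

Let $k$ be the corank of $H_1(Z;\F_p)\to H_1(Y;\F_p)$. If $g$ has a fixed point on $Z$, then $k=0$. Otherwise $k=1$ and $\gamma\ge2$. By duality, the transfer $H_1(Y;\F_p)\to H_1(Z;\F_p)$ has a kernel of dimension $k$. The composite of the two maps is $1+g+\dots+g^{p-1}=(g-1)^{p-1}$, which therefore has rank at least $2\gamma-2k>0$. This contradicts Lemma \ref{half}(1).
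\end{proof}

\begin{proof}[Proof of Theorem \ref{pseudofree}]
We have $b_2(X)\ge\chi(X)-2\ge3$, so $G$ is abelian. Let $C\subset G$ have prime order $p$. Then $F=X^C$ consists of $\chi(X)$ points, and $R$ is the ring of $\F_p$-valued functions on $F$. The classes $[x]$ show that $\int v=\sum\kappa_xv(x)$ with every $\kappa_x\ne0$.

Let $g\in G$. By Lemma \ref{filtration}(2), $g-1$ has rank at most $2$ on $R$, so $g$ moves at most four points of $F$. It therefore fixes one, and acts trivially on $R_2=\ker\int$. The functions in this kernel separate the points of $F$, since $|F|\ge3$. So $g$ fixes all of $F$.

Thus $X^C=X^G$ for every subgroup $C$ of prime order, and the action is semifree with $\chi(X)$ fixed points. By Borel's formula $G$ contains no $C_p\times C_p$, so it is cyclic.
\end{proof}

\section{\large Concluding Remarks}\label{remarks}
Positive first Betti number does not improve the bound $2$ in the Main Theorem. Remove a neighborhood $T^2\times D^2$ of a principal orbit from a toric surface $Y$, and glue in $T^2\times(\Sigma_g-\operatorname{int}D^2)$, where $\Sigma_g$ has genus $g\geq1$. The result is one of the torus manifolds of Orlik and Raymond \cite{OR74}. It has $H_1=\Z^{2g}$, $\chi=\chi(Y)$ and $b_2=b_2(Y)+4g$, and every finite subgroup of $T^2$ acts on it homologically trivially. In particular, the cyclicity asserted in the main theorem of \cite{McCooey07} does not hold.

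The abstract of Mishra's thesis \cite{Mishra24} states that a nontrivial, locally linear, pseudofree, homologically trivial action with $\chi\ne0$ forces $b_1=0$, and that the group is cyclic and acts semifreely if $b_2\ge3$. Theorem \ref{pseudofree} recovers the second statement when $b_1=0$. But $b_1$ need not vanish. Take a smooth semifree circle action with isolated fixed points on a connected sum of copies of $S^2\times S^2$. Replace a neighborhood $S^1\times D^3$ of a free orbit by $S^1\times(N-\operatorname{int}D^3)$, where $N$ is any closed oriented $3$-manifold. This leaves $\chi$ unchanged and makes $b_1=b_1(N)$, and all finite subgroups of the circle still act pseudofreely and homologically trivially.

The bound $\chi\ge5$ in Theorem \ref{pseudofree} is sharp, as the diagonal actions of the polyhedral groups on $S^2\times S^2$ show. We have not settled the pseudofree case in which $b_2\ge3$ but $2\le\chi\le4$, so that $b_1>0$. There the Main Theorem says that the group is abelian of rank at most $2$, and we do not know whether it must be cyclic.

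\bibliographystyle{amsplain}

\begin{thebibliography}{10}

\bibitem{Borel60} Armand Borel, \emph{Seminar on Transformation Groups,} Annals of Math. Studies 46, Princeton University Press, 1960.

\bibitem{Bredon72} Glen E. Bredon, \emph{Introduction to Compact Transformation Groups,} Academic Press, 1972.

\bibitem{Bredon97} Glen E. Bredon, \emph{Sheaf Theory,} second edition, Springer-Verlag, New York, 1997.

\bibitem{Edmonds98} Allan L. Edmonds, Homologically trivial group actions on 4-manifolds, arXiv:math/9809055.

\bibitem{HP22} Ian Hambleton and Semra Pamuk, Rank conditions for finite group actions on 4-manifolds, \emph{Canad. J. Math.} {\bf 74} (2022), 550--572.

\bibitem{McCooey02} Michael P. McCooey, Symmetry groups of four-manifolds, \emph{Topology} {\bf 41} (2002), 835--851.

\bibitem{McCooey07} Michael P. McCooey, Symmetry groups of non-simply connected four-manifolds, arXiv:0707.3835.

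\bibitem{MM03} G. A. Miller and H. C. Moreno, Non-abelian groups in which every subgroup is abelian, \emph{Trans. Amer. Math. Soc.} {\bf 4} (1903), 398--404.

\bibitem{Mishra24} Subhajit Mishra, \emph{Pseudofree Finite Group Actions on 4-Manifolds,} Ph.D. thesis, McMaster University, 2024.

\bibitem{Mumford66} David Mumford, On the equations defining abelian varieties I, \emph{Invent. Math.} {\bf 1} (1966), 287--354.

\bibitem{OR74} Peter Orlik and Frank Raymond, Actions of the torus on 4-manifolds II, \emph{Topology} {\bf 13} (1974), 89--112.

\bibitem{Schafer70} James A. Schafer, Topological Pontrjagin classes, \emph{Comment. Math. Helv.} {\bf 45} (1970), 315--332.

\bibitem{Ye18} Shengkui Ye, Topological symmetries of simply-connected four-manifolds and actions of automorphism groups of free groups, arXiv:1802.01757.

\end{thebibliography}

\end{document}
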